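\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Cone-Structures with Bounded Singular Length]{Deformation of Hyperbolic Cone-Structures with Bounded Singular Length: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barreto's theorem on sequences of hyperbolic cone-manifolds with fixed topological type $(M,\Sigma)$, cone angles at most $2\pi$ and singular set of bounded length. If such a sequence collapses, then $M$ is Seifert fibered or a $Sol$ manifold. Otherwise a subsequence converges to a three dimensional Alexandrov space, which is hyperbolic of finite volume outside finitely many quasi-geodesics and is compact exactly when the cone angles stay away from zero. Both cases are deduced from one decomposition of each cone-manifold into a set of bounded diameter and standard tubes. As an application we bound the diameter logarithmically in terms of the smallest cone angle.
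\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, orientable and irreducible $3$-manifold, and let $\Sigma=\Sigma_1\sqcup\ldots\sqcup\Sigma_l$ be a nonempty link in $M$. A \textit{hyperbolic cone-manifold with topological type} $(M,\Sigma)$ is given by a length metric on $M$ which is hyperbolic on $M-\Sigma$ and has the form
\begin{equation}\label{model}
dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2
\end{equation}
near each $\Sigma_j$. Here $r$ is the distance to $\Sigma_j$ and $\theta$ is defined modulo the \textit{cone angle} of $\Sigma_j$. All cone angles in this paper lie in $(0,2\pi]$.

These structures can be deformed by varying the angles. Thurston asked whether, for a simple closed geodesic in a hyperbolic manifold, the angle can be decreased all the way from $2\pi$ to $0$. This question leads to the study of limits of cone-manifolds of a fixed type, where the basic distinction is the following.

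\begin{definition}
A sequence $M_i$ of hyperbolic cone-manifolds with topological type $(M,\Sigma)$ collapses if $r_{inj}(p_i)\to0$ for every choice of points $p_i\in M_i-\Sigma$. Here $r_{inj}$ is the injectivity radius of the Riemannian manifold $M_i-\Sigma$.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{Bar2}, including its first part, which that paper takes from \cite{Bar1}.

\begin{theorem}[Barreto]\label{main}
Let $M_i$ be a sequence of hyperbolic cone-manifolds with topological type $(M,\Sigma)$. Write $\alpha_{ij}\in(0,2\pi]$ and $\ell_{ij}$ for the cone angle and the length of $\Sigma_j$ in $M_i$. If $\sup_{i,j}\ell_{ij}<\infty$, then one of the following holds.
\begin{enumerate}
\item[$i.$] The sequence collapses, and $M$ is Seifert fibered or a $Sol$ manifold.
\item[$ii.$] The sequence does not collapse, and there are points $p_{i_k}\in M-\Sigma$ such that $(M_{i_k},p_{i_k})$ converges in the pointed Hausdorff-Gromov sense to a three dimensional Alexandrov space $(Z,z_0)$. Outside a finite union $\Sigma_Z$ of quasi-geodesics, $Z$ is a hyperbolic manifold of finite volume (noncomplete unless $\Sigma_Z=\emptyset$). The following conditions are equivalent:
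\begin{itemize}
\item $Z$ is compact,
\item $\inf_{k,j}\alpha_{i_kj}>0$,
\item $\inf_k\ell_{i_kj}>0$ for every $j$.
\end{itemize}
When they hold, and in particular when all the $\alpha_{ij}$ exceed a fixed positive number, $Z$ is homeomorphic to $M$.
\end{enumerate}
\end{theorem}

Barreto's proofs analyze the limit space and then transfer its structure back to $M_i$. In \cite{Bar1} the argument splits according to the dimension of the limit and rests on Yamaguchi's fibration theorem and the collapsing theory of Shioya and Yamaguchi \cite{SY}. In \cite{Bar2} the ends of $Z$ are identified as cusps. They are then matched with components of $\Sigma$ by means of convergence of holonomies, a convergence theorem of Fujii, drilling of short geodesics, hyperbolic Dehn surgery and Mostow rigidity.

We work instead in a single cone-manifold. We show that it is a set of bounded diameter with standard tubes attached (Proposition \ref{tubes}), and that a tube whose boundary has definite area has a meridian of bounded length (Proposition \ref{meridian}). Part (ii) can be read off from these two statements. Part (i) follows from the first one, the systolic inequality and the Margulis lemma, with geometrization used at the end to recognize $M$. No collapsing theory and no Dehn surgery are needed, and we never examine the ends of $Z$.

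Several of the ideas are borrowed. The change of metric near $\Sigma$ is a variant of an argument of Kerckhoff in \cite[\S1.2]{Koj}. The first two estimates of Lemma \ref{volumes} come from \cite[\S1.3]{Koj} and \cite{Bar2}. For cone angles at most $\pi$, thin parts are described in \cite{BLP}. Bounding the area of a straightened $2$-complex in order to control volumes and tubes is an idea of Cooper \cite{Coo}, White \cite{Whi} and Agol and Liu \cite{AL}; here it is combined with a degree argument. Our treatment of collapse is close in spirit to the work of Fukaya and Yamaguchi \cite{FY} on short loops, and to the systole and volume estimates of Cerocchi and Sambusetti \cite{CS}.

\section{Metric Geometry}

We write $B(A,r)$ for the open $r$-neighborhood of a point or set $A$, and $v(r)$ for the volume of a ball of radius $r$ in $\mathbb{H}^3$. Our cone-manifolds and their universal covers are three dimensional Alexandrov spaces of curvature at least $-1$. We use three general facts about such spaces.

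\medskip
\noindent\textbf{(A1) Volume comparison} \cite[Chapter 10]{BBI}. The ratio $\Vol B(x,r)/v(r)$ is nonincreasing in $r$ and at most $1$. Hence the number of $\rho$-separated points in a ball of radius $R$ is bounded in terms of $\rho$ and $R$.

\medskip
\noindent\textbf{(A2) Limits.} Every pointed sequence subconverges to an Alexandrov space $Z$ of dimension at most $3$ \cite[Chapter 10]{BBI}. Suppose that $\dim Z=3$. Then limits of unit speed local geodesics are quasi-geodesics \cite[\S5.1]{Pet}. If $Z$ is also compact, it is homeomorphic to almost all terms of the subsequence (Perelman's stability theorem \cite{Kap}).

\medskip
\noindent\textbf{(A3) Margulis lemma.} There is a universal $\varepsilon\in(0,\frac1{10})$ with the following property. Let a group act freely and properly by isometries on a metric space, and let $B(x,1)$ be isometric to a unit ball in an Alexandrov $3$-space of curvature at least $-1$. Then the elements moving $x$ by less than $5\varepsilon$ generate a virtually nilpotent group.

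This is \cite[Corollary 11.17]{BGT}, applied to the rescaled orbit of $x$. The hypothesis there, that each ball of radius $4$ is covered by a bounded number of balls of radius $1$, holds by (A1).

\medskip
Two further results are needed only for part (i) of the theorem.

\medskip
\noindent\textbf{(A4) Systolic inequality} \cite[Theorem 0.1.A]{Gro}. A closed aspherical Riemannian $3$-manifold of volume $V$ contains a noncontractible loop of length at most $c_0V^{1/3}$, where $c_0$ is universal.

\medskip
\noindent\textbf{(A5) Fundamental groups.} If $M$ is neither Seifert fibered nor a $Sol$ manifold, then $M$ is aspherical, and no infinite virtually nilpotent subgroup of $\pi_1(M)$ is commensurable with all of its conjugates.

Indeed, by geometrization $\pi_1(M)$ is not virtually polycyclic \cite[\S1.11]{AFW}, so it is acylindrically hyperbolic \cite[Corollary 2.9]{MO}. In particular it is infinite, and the irreducible manifold $M$ is aspherical. A subgroup having infinite intersection with each of its conjugates is again acylindrically hyperbolic \cite[Corollary 1.5]{Osi}, so it is not virtually nilpotent.

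\section{Sequences of Hyperbolic cone-manifolds}

Fix $L>0$. Throughout this section $\cM$ is a hyperbolic cone-manifold with topological type $(M,\Sigma)$ in which $\Sigma$ has total length at most $L$. We write $\alpha_j$ and $\ell_j$ for the angle and the length of $\Sigma_j$. A \textit{constant} is a number that depends only on $M$, $\Sigma$ and $L$. We also fix a triangulation of the compact exterior $E$ of $\Sigma$, and set $\Gamma=\pi_1(E)$.

\subsection{Preliminary results}

By \cite[Theorem 1.2.1]{Koj}, $M-\Sigma$ admits a complete hyperbolic metric of finite volume. We use only the usual algebraic consequences. The group $\Gamma$ is torsion free, and its virtually nilpotent subgroups are abelian. Each nontrivial element lies in a unique maximal abelian subgroup. These subgroups are malnormal, and they are either infinite cyclic or peripheral of rank $2$.

A \textit{standard tube} of radius $s$, angle $\alpha$ and length $\ell$ is a solid torus $W\subset\cM$ with the metric (\ref{model}), where $0\le r\le s$ and $(\theta,z)$ is taken modulo a lattice with basis $(\alpha,0)$, $(\tau,\ell)$. We require that $W\cap\Sigma$ be either the core $\{r=0\}$ or empty; in the second case $\alpha=2\pi$. The flat torus $\partial W$ has a meridian of length $\alpha\sinh s$, and
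\[
\Area(\partial W)=\alpha\ell\sinh s\cosh s,\qquad \Vol(W)=\tfrac12\alpha\ell\sinh^2s .
\]
If $s\ge2$, we call $\{s-1\le r\le s\}$ the \textit{collar} of $W$. The radial projection from the collar to $\partial W$ multiplies lengths by less than $4$.

We now replace $\cM-\Sigma$ by a complete manifold. Choose $\delta<1$ so small that the closed $\delta$-neighborhood of $\Sigma$ consists of disjoint standard tubes. In these tubes replace $\sinh r$ and $\cosh r$ by smooth positive convex functions $\varphi,\psi$ on $(-\infty,\delta]$ which are unchanged near $\delta$ and constant for $r\le\delta/2$. The sectional curvatures are convex combinations of
\[
-\varphi''/\varphi,\qquad-\psi''/\psi,\qquad-\varphi'\psi'/(\varphi\psi).
\]
So we obtain a complete nonpositively curved manifold $N$, diffeomorphic to $M-\Sigma$, which agrees with $\cM$ outside the \textit{modified ends} $\{r\le\delta\}$. The complement of the flat ends $\{r<\delta/2\}$ is a copy of $E$ with totally geodesic boundary. The universal cover $\widetilde N$ is a Hadamard manifold, and a ball of $\widetilde N$ that misses the lifts of the modified ends is isometric to a ball of $\mathbb{H}^3$.

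An equivariant map from $\widetilde E$ to a Hadamard manifold can be \textit{straightened}: we keep the images of the vertices and extend over the simplices by iterated geodesic coning. The new map is equivariant and piecewise smooth, and it is joined to the old one by the geodesic homotopy. A boundary plane of $\widetilde E$ that is mapped into a convex set stays in that set during the homotopy.

\begin{lemma}\label{volumes}
\begin{enumerate}
\item[$i.$] $\Vol(\cM)$ is at most a constant.
\item[$ii.$] $\Vol B(\Sigma_j,R)\le\frac12\alpha_j\ell_j\sinh^2R$ for all $j$ and all $R>0$.
\item[$iii.$] If $d(x,\Sigma)>2\rho$, then $r_{inj}(x)\ge\rho\,\Vol B(x,\rho)/\big(2v(2\rho)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use cylindrical coordinates to identify $M-\Sigma$ with the interior of $E$. The developing map then extends to an equivariant map $\widetilde E\to\mathbb{H}^3$ sending each boundary plane into a geodesic. By Stokes' formula, straightening this map does not change the integral over $E$ of the pulled back volume form. Before straightening the integral is $\Vol(\cM)$. Afterwards it is at most the number of tetrahedra times the maximal volume of a hyperbolic tetrahedron.

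(ii) A shortest segment from a nonsingular point to $\Sigma_j$ is orthogonal to $\Sigma_j$, and its interior meets no component of angle less than $2\pi$. So, up to a null set, $B(\Sigma_j,R)$ is the image of part of the model tube of radius $R$ under the normal exponential map, which is a local isometry there.

(iii) We may assume that $\eta=2r_{inj}(x)<\rho$. Take $\delta$ so small that $B(x,2\rho)$ is not modified. Some $\gamma\in\Gamma-\{1\}$ moves a lift $\tilde x\in\widetilde N$ by $\eta$. Each point of $B(x,\rho)$ has a lift $\tilde y\in B(\tilde x,\rho)$, and the points $\gamma^k\tilde y$ with $0\le k\le\rho/\eta$ are distinct lifts of it in $B(\tilde x,2\rho)$. Hence $(\rho/\eta)\Vol B(x,\rho)\le v(2\rho)$.
\end{proof}

The next proposition serves in both parts of the theorem. The idea is that the boundary of the thin part is covered by boundedly many small balls, so it misses most of the equidistant surfaces around an axis.

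\begin{proposition}\label{tubes}
There is a constant $D$ such that $\cM$ contains a finite, possibly empty, family of disjoint standard tubes of radius at least $2$ with the following properties:
\begin{enumerate}
\item[$i.$] the complement $\cB$ of their interiors has diameter at most $D$ in $\cM$,
\item[$ii.$] their boundary tori have intrinsic diameter at most $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the open set of points $x$ with $d(x,\Sigma)>2$ through which there passes a loop of length less than $\varepsilon$ that is nontrivial in $\Gamma$. Let $K=\cM-U$. Each point of $K$ is within distance $2$ of $\Sigma$ or is the center of an embedded hyperbolic ball of radius $\varepsilon/2$. By the length bound, (A1) and Lemma \ref{volumes}(i), $K$ is covered by $n$ balls of radius $\varepsilon$, where $n$ is a constant.

Let $\tilde x\in\widetilde N$ lie over $\overline U$. By (A3), the elements moving $\tilde x$ by less than $5\varepsilon$ lie in a unique maximal abelian subgroup $A(\tilde x)$. If $\tilde y$ also lies over $\overline U$ and $d(\tilde x,\tilde y)<2\varepsilon$, then $A(\tilde y)=A(\tilde x)$, because an element moving $\tilde y$ by at most $\varepsilon$ moves $\tilde x$ by less than $5\varepsilon$. As $\overline U$ is compact, only finitely many conjugacy classes of subgroups occur.

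To each maximal abelian subgroup $A$ we attach, equivariantly, an $A$-invariant convex set $Q_A\subset\widetilde N$. It is an axis if $A$ is cyclic, and the lift of a closed flat end if $A$ is peripheral. For $s>0$ put
\[
h_A=d(\cdot,Q_A),\qquad S(A,s)=\{h_A=s\},\qquad W(A,s)=\{h_A\le s\}.
\]
The normal exponential map shows that $S(A,s)$ is a cylinder or a plane; in particular it is connected. The formula $h(x)=h_{A(\tilde x)}(\tilde x)$ defines a continuous function on $\overline U$, which varies by at most $2\varepsilon$ on each ball of radius $\varepsilon$. Since $\partial U\subset K$, the set $h(\partial U)\subset\mathbb{R}$ has measure at most $2n\varepsilon<n$.

Let $U_A$ be the set of points $\tilde x$ over $U$ with $A(\tilde x)=A$. Call a number $s\ge2$ \textit{admissible} for $A$ if $S(A,s)\subset U_A$.

\medskip
\noindent\textbf{Claim 1.} \textit{If $d(x,K)>n+2$, then some $s>h(x)+2$ is admissible for $A=A(\tilde x)$.}

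\medskip
Follow a ray from $\tilde x$ along which $h_A$ grows at unit speed. It stays in $U_A$ for time $n+2$. Choose $s\in(h(x)+2,\,h(x)+n+2)$ outside $h(\partial U)$. The connected surface $S(A,s)$ meets $U_A$ but not its frontier, so it is contained in $U_A$.\hfill$\diamond$

\medskip
\noindent\textbf{Claim 2.} \textit{Let $A\ne A'$ be maximal abelian subgroups. A connected $A'$-invariant set which misses $S(A,s)$ also misses $W(A,s)$.}

\medskip
Otherwise $W(A,s)$ contains the set, and hence an orbit of $A'$. The part of $W(A,s)$ lying over a compact subset of $N$ is compact modulo $A$. So two distinct points of this infinite orbit differ by an element of $A$. This gives $A\cap A'\ne\{1\}$, which is impossible.\hfill$\diamond$

\medskip
Let $s$ and $s'$ be admissible for $A$ and $A'\neq A$. The surfaces $S(A,s)$ and $S(A',s')$ are disjoint, so by Claim 2 the first one misses $W(A',s')$. Applying Claim 2 again, we see that $W(A,s)$ and $W(A',s')$ are disjoint. Claim 2 also shows that $W(A,s)$ meets no lift of a modified end, except the one stabilized by $A$ when $A$ is peripheral. Thus $W(A,s)/A$ embeds in $N$ and is hyperbolic away from that end. Write its metric in normal coordinates and restore the cone metric in the end, if there is one. The result is a standard tube in $\cM$, of radius $s$ if $A$ is cyclic and $s+\delta/2$ if $A$ is peripheral.

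Admissible values are bounded, because $h$ is bounded. For each conjugacy class that has admissible values, choose one within $1$ of their supremum. This gives finitely many disjoint standard tubes. By Claim 1, their interiors contain every point at distance more than $n+2$ from $K$. So $\cB$ is covered by $n$ balls of radius $n+3$. As the exterior of a link, $\cB$ is connected, and (i) follows.

The middle torus of the collar of a tube $W$ lies in $B(\cB,1)$. By (i) and (A1), it is covered by a constant number of balls of radius $\frac12$ centered on it. These balls lie in the collar. Projecting radially, we cover $\partial W$ by the same number of intrinsic balls of radius $2$. This proves (ii).
\end{proof}

From now on, ``tube'' means one of the tubes of Proposition \ref{tubes}. Since $\sinh(s-t)\le e^{-t}\sinh s$, we have
\begin{equation}\label{tail}
\Vol\big(\cM-B(\cB,t)\big)\le e^{-2t}\,\Vol(\cM)\qquad(t>0).
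\end{equation}

\begin{proposition}\label{meridian}
For each $a>0$ there is $m=m(M,\Sigma,L,a)$ such that every tube $W$ with $\Area(\partial W)\ge a$ has a meridian of length at most $m$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $M$, $\Sigma$, $L$ and $a$. Let $\mu$ be the meridian of $W$. The flat torus $\partial W$ has diameter at most $D$, so its fundamental group has a basis of closed geodesics $\gamma_1,\gamma_2$ of length at most $2D$. Since
\[
\mu=\pm(\mu\cdot\gamma_2)\gamma_1\pm(\mu\cdot\gamma_1)\gamma_2,
\]
it suffices to bound the two intersection numbers. By symmetry we treat only $q=|\mu\cdot\gamma_1|$.

Regard $E$ as a subset of $N$, and let $f:(E,\partial E)\to(E,\partial E)$ be the straightening of the identity. Each nondegenerate triangle of $f$ is a ruled surface with geodesic sides, so its Gauss curvature is at most the sectional curvature of $N$. It is therefore at most $0$ everywhere and at most $-1$ in the collar of $W$. By Gauss-Bonnet, the part of each triangle that is mapped into the collar has area at most $\pi$, counted with multiplicity.

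The closed curves parallel to $\gamma_1$ in the level tori of the collar are the fibers of a $4$-Lipschitz map $P$ onto a flat annulus. This annulus has height $1$ and area $\Area(\partial W)/\operatorname{length}(\gamma_1)\ge a/(2D)$. By the area formula and Sard's theorem, the annulus has an interior point which is a regular value of $P\circ f$ on every open simplex and has at most
\[
n_1=\frac{32\pi D}{a}\cdot\#\{\text{triangles of }E\}
\]
preimages in the $2$-skeleton. Let $\gamma$ be the fiber over this point. Then $f^{-1}(\gamma)$ is a closed $1$-manifold which misses the $1$-skeleton and crosses the triangles at most $n_1$ times.

Since $f$ has degree one, some component of $f^{-1}(\gamma)$ maps to $\gamma$ with degree $d\ne0$. Since $f$ is homotopic to the identity, this component is freely homotopic in $E$ to $\gamma_1^d$. It is also homotopic to a closed path with at most $n_1$ edges in the graph dual to the triangulation. Hence \textit{$\gamma_1^d$ belongs to a finite set of conjugacy classes of $\Gamma$ that depends only on $n_1$ and the triangulation.}

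Suppose that $W$ misses $\Sigma$. Its core $\sigma$ is a closed geodesic of $N$, hence nontrivial in $\Gamma$, and $\gamma_1^d=\sigma^{\pm qd}$. A nontrivial element of $\Gamma$ is a $k$-th power for only finitely many $k$, because its roots lie in its maximal abelian subgroup. So $q$ is bounded.

Suppose that the core of $W$ is $\Sigma_j$. Then $\gamma_1$ and $\mu$ lie in the peripheral subgroup of $\Sigma_j$, where $\mu$ is a fixed element. By malnormality, each conjugacy class meets this subgroup in at most one element. So $\gamma_1^d$ ranges over a fixed finite subset of it, and $q\le|\mu\cdot\gamma_1^d|$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $L$ bound the total length of $\Sigma$ in all the $M_i$, and let $\cB_i\subset M_i$ be given by Proposition \ref{tubes}.

\begin{proof}[Proof of part (i)]
Suppose that the sequence collapses and that $M$ is neither Seifert fibered nor a $Sol$ manifold. By (A5), $M$ is aspherical, so $G=\pi_1(M)$ is torsion free of cohomological dimension $3$.

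\medskip
\noindent\textbf{Step 1.} \textit{The volumes $V_i=\Vol(M_i)$ tend to zero.}

\medskip
Otherwise $V_i\ge V>0$ along a subsequence, and (\ref{tail}) gives $\Vol B(\cB_i,1)\ge V/2$. By Lemma \ref{volumes}(ii), there is $\rho\in(0,1)$, independent of $i$, with $\Vol B(\Sigma,3\rho)<V/2$. So some $x_i\in B(\cB_i,1)$ has $d(x_i,\Sigma)>2\rho$. As $\Vol B(x_i,D+2)\ge V/2$, (A1) and Lemma \ref{volumes}(iii) bound $r_{inj}(x_i)$ from below. This contradicts collapse.

\medskip
\noindent\textbf{Step 2.} \textit{There are loops based in $\cB_i$ which are nontrivial in $G$ and whose lengths tend to zero.}

\medskip
In each tube, of radius $s$ say, replace $\cosh r$ by $\cosh s$ in (\ref{model}). This does not decrease lengths. It at most doubles the volume, because $\cosh s\,(\cosh s-1)\le\sinh^2s$. The stretched metric is dominated by a smooth Riemannian metric on $M$ of volume at most $3V_i$: raise the cone angles to $2\pi$ in a very thin neighborhood of $\Sigma$, and approximate from above. By (A4), some loop that is nontrivial in $G$ has stretched length at most $\eta_i=c_0(3V_i)^{1/3}$. If it meets $\cB_i$, we take this loop.

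If not, it lies in a tube $W$ and winds around the core, so $y=\ell\cosh s\le\eta_i$. The core has infinite order in $G$. Hence a loop on $\partial W$ is nontrivial in $G$ unless it is a multiple of the meridian. The lattice of $\partial W$ has a basis $(x,0)$, $(x',y)$ with $0\le x'<x$, where $(x,0)$ is the meridian. Its area is $xy=2\Vol(W)\coth s\le3V_i$. A shortest closed geodesic of $\partial W$ thus has length at most $2\sqrt{3V_i}$. If it is not the meridian, we take it. If it is, we take the loop $(x',y)$, whose length is at most $2\sqrt{3V_i}+\eta_i$.

\medskip
\noindent\textbf{Step 3.} \textit{Conclusion.}

\medskip
Put $R=2D+1$. By (A1) there is a constant $n$ such that, among any $n+1$ points in a ball of radius $3R+1$ in the universal cover of $M_i$, two are at distance less than $\varepsilon$. By Step 2, for large $i$ some $g\in G-\{1\}$ moves a point $\tilde p$ lying over $p\in\cB_i$ by less than $1/n$.

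Let $S$ be the finite set of elements of $G$ moving $\tilde p$ by at most $R$. It generates $G$. Indeed, a loop at $p$ can be pushed out of the tubes into $\cB_i$ and cut into arcs of length at most $1$, whose endpoints are within distance $D$ of $p$.

Let $H$ be the subgroup generated by the elements moving $\tilde p$ by less than $\varepsilon$. It is virtually nilpotent by (A3). For $w\in S^3$, the points $g^kw\tilde p$ with $0\le k\le n$ lie in $B(\tilde p,3R+1)$. Two of them are at distance less than $\varepsilon$, so $w^{-1}g^kw\in H$ for some $k$ with $1\le k\le n$. Therefore the groups
\[
H_k=\big\langle\, w^{-1}g^{n!}w\;;\;w\in S^k\,\big\rangle\qquad(k=0,1,2,3)
\]
form an increasing chain of subgroups of $H$. They are nontrivial, finitely generated, torsion free and virtually nilpotent. Their Hirsch lengths equal their cohomological dimensions, and so lie in $\{1,2,3\}$.

Two consecutive groups $H_k\subset H_{k+1}$ must then have the same Hirsch length. For $w\in S$, both $H_k$ and $w^{-1}H_kw$ are subgroups of $H_{k+1}$ of full Hirsch length, hence of finite index. Since $S$ generates $G$, the group $H_k$ is commensurable with all of its conjugates. This contradicts (A5).
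\end{proof}

\begin{proof}[Proof of part (ii)]
Suppose that the sequence does not collapse. After passing to a subsequence, there are points $p_i$ with $r_{inj}(p_i)\ge r_0>0$, and $(M_i,p_i)$ converges to an Alexandrov space $(Z,z_0)$. It has dimension $3$, because it contains a hyperbolic ball about $z_0$. We may also assume that, for each $j$, the distance $d(p_i,\Sigma_j)$ either stays bounded or tends to infinity. We call $\Sigma_j$ \textit{near} or \textit{far} accordingly.

The ball $B(p_i,r_0)$ has volume $v(r_0)$. So $d(p_i,\cB_i)$ is bounded, by (\ref{tail}) and Lemma \ref{volumes}(i). The collar of a tube $W$ contains a ball of radius $\frac12$ at bounded distance from $p_i$, and the volume of the collar is at most $\Area(\partial W)$. By (A1), this area is at least some $a>0$ depending only on $M$, $\Sigma$, $L$ and $r_0$. Hence the radius, angle and length of every tube satisfy
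\begin{equation}\label{key}
\alpha\sinh s\le m,\qquad\ell\cosh s\le2D.
\end{equation}
The first inequality is Proposition \ref{meridian}. The second holds because $\partial W$ has a $1$-Lipschitz map onto a circle of length $\ell\cosh s$.

If $\Sigma_j$ is near, then $B(p_i,r_0)\subset B(\Sigma_j,R)$ for a fixed $R$, and Lemma \ref{volumes}(ii) bounds $\alpha_{ij}\ell_{ij}$ from below. Both factors are bounded above, so both are bounded away from zero. If $\Sigma_j$ is far, then for large $i$ it misses $\cB_i$ and is the core of a tube whose radius tends to infinity. By (\ref{key}), both $\alpha_{ij}$ and $\ell_{ij}$ tend to zero.

If some component is far, then $Z$ is unbounded. If all components are near, the tubes around them have bounded radii. So do the other tubes, by (\ref{key}) with $\alpha=2\pi$. Then $\diam(M_i)$ is bounded and $Z$ is compact. Thus each of the three conditions in the theorem is equivalent to the absence of far components. When they hold, $Z$ is homeomorphic to $M$ by (A2).

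It remains to describe $Z$. The near components are closed local geodesics of bounded length. By Ascoli's theorem and (A2), after passing to a further subsequence they converge to closed quasi-geodesics. Let $\Sigma_Z$ be the union of these. A point $z\in Z-\Sigma_Z$ is a limit of points $x_i$ whose distance to $\Sigma$ is bounded below. By (A1) and Lemma \ref{volumes}(iii), $r_{inj}(x_i)$ is bounded below too. So $z$ is the center of a hyperbolic ball which is a limit of hyperbolic balls of $M_i$, and $Z-\Sigma_Z$ is a hyperbolic manifold. Finitely many disjoint closed balls of this kind are limits of disjoint balls in $M_i$. By Vitali's covering theorem and Lemma \ref{volumes}(i),
\[
\Vol(Z-\Sigma_Z)\le\sup_i\Vol(M_i)<\infty.\qedhere
\]
\end{proof}

\section{Applications}

In \cite{Bar2}, Theorem \ref{main} is used to bound the volume from below and the diameter from above when $\Sigma$ is a small link. Inequality (\ref{key}) gives bounds of this kind, for a given bound on the singular length, with an explicit dependence on the cone angles.

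\begin{corollary}
Suppose that $M$ is neither Seifert fibered nor a $Sol$ manifold, and let $L>0$. There are $V_0,D_0>0$ with the following property. If $\cM$ has topological type $(M,\Sigma)$, singular length at most $L$ and smallest cone angle $\alpha_{\min}$, then
\[
\Vol(\cM)\ge V_0\qquad\text{and}\qquad\diam(\cM)\le D_0+2\log(2\pi/\alpha_{\min}).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i), no sequence of such cone-manifolds collapses. So there is $r_0>0$ such that each of them has a point of injectivity radius at least $r_0$, and we take $V_0=v(r_0)$. Inequality (\ref{key}) then holds with a uniform $m$. Hence
\[
\diam(\cM)\le D+2\operatorname{arcsinh}(m/\alpha_{\min})\le D+2\log\big((2\pi+2m)/\alpha_{\min}\big).\qedhere
\]
\end{proof}

\end{document}
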